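\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Scattering for the cubic fourth-order NLS]
{The cubic fourth-order Schr\"odinger equation at low regularity and in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The defocusing cubic fourth-order Schr\"odinger equation
$$i\partial_tu+\Delta^2u+|u|^2u=0$$
on $\R^n$ was shown by Pausader to scatter in $H^2$ when $5\le n\le 8$. We prove global well-posedness and scattering in $H^s$ when $4\le n\le 7$, for every $s$ above the scaling exponent $(n-4)/2$, and also in the critical space $L^2$ when $n=4$. The scattering operator is analytic. When $n=3$ we prove that every $H^2$ solution scatters in $\dot H^\sigma$ for $0<\sigma\le2$. No smallness, symmetry or weight is imposed on the data.
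\end{abstract}

\maketitle

\section{Introduction}\label{S-Intro}

Karpman \cite{Kar} and Karpman and Shagalov \cite{KarSha} added a fourth-order dispersion term to the usual model for a laser beam in a Kerr medium, and the resulting equations now have a large literature. Fibich, Ilan and Papanicolaou \cite{FIP} studied global existence and self-focusing, Ben-Artzi, Koch and Saut \cite{BKS} found the sharp linear decay, and Pausader \cite{Pau1} obtained Strichartz estimates with a gain of derivatives. In the defocusing case, scattering for large data was proved by Pausader and Shao \cite{PauSha} for the mass-critical power in dimensions $n\ge5$, and by Pausader and Xia \cite{PauXia} for mass-supercritical powers in dimensions $n\le4$; see also Tarulli \cite{Tar}. Recent progress on the focusing case can be found in Inui, Komada and Nishimura \cite{IKN}.

\medskip

Our subject is the defocusing cubic equation
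\begin{equation}\label{Eq}
i\partial_tu+\Delta^2u+|u|^2u=0,\qquad u(0)=u_0,
\end{equation}
on $\R^n$. Its scaling preserves the norm of $\dot H^{s_c}$, where $s_c=(n-4)/2$. Pausader \cite{Pau2} proved that \eqref{Eq} is globally well-posed in $H^2$ for $n\le8$, that it is ill-posed for $n\ge9$, and that it scatters in $H^2$, with an analytic scattering operator, for $5\le n\le8$. One may ask how far the regularity and the dimension can be lowered.

Concerning regularity, the best scattering result known to us is that of Miao, Wu and Zhang \cite{MWZ}, which requires $s>16/11$, $s>16/9$ and $s>45/23$ for $n=5,6,7$ respectively. For $n=4$, Dinh \cite{Dinh2} obtained global existence in $H^s$ for $s>60/53$. Concerning dimension, \eqref{Eq} is mass-critical for $n=4$ and mass-subcritical for $n=3$, so that neither \cite{PauSha} nor \cite{PauXia} applies. We know of no scattering theorem for arbitrary large data, even smooth ones, in these two dimensions. We prove the following.

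\begin{theorem}\label{Main}
{\rm(i)} Assume that $4\le n\le7$ and $s>s_c$, or that $n=4$ and $s=0$. Let $q=16/(8-n)$. For every $u_0\in H^s$, equation \eqref{Eq} has a unique solution $u\in C(\R,H^s)\cap L^q(\R,L^4)$, and
\begin{equation}\label{MainBound}
\|u\|_{L^\infty(\R,H^s)}+\|u\|_{L^q(\R,L^4)}\le C(s,\|u_0\|_{H^s}).
\end{equation}
There exist $u^\pm\in H^s$ such that $\|u(t)-e^{it\Delta^2}u^\pm\|_{H^s}\to0$ as $t\to\pm\infty$. The maps $u_0\mapsto u(t)$, $u_0\mapsto u^\pm$ and $u^-\mapsto u^+$ are real-analytic diffeomorphisms of $H^s$.

{\rm(ii)} Assume that $n=3$. For every solution $u\in C(\R,H^2)$ of \eqref{Eq} there exist $u^\pm\in H^2$ such that, for all $0<\sigma\le2$,
\begin{equation}\label{Main3}
\|u(t)-e^{it\Delta^2}u^\pm\|_{\dot H^\sigma}\to0\qquad\text{as }t\to\pm\infty.
\end{equation}
The maps $u_0\mapsto u^\pm$, from $H^2$ into $L^2$, are not Fr\'echet differentiable at $0$.
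\end{theorem}

The thresholds for $n=5,6,7$ thus become $1/2$, $1$ and $3/2$. They are optimal up to the endpoint, since \eqref{Eq} is ill-posed for $0\le s<s_c$, see Dinh \cite{Dinh1}. The last assertion of (ii) shows that (i) cannot hold as stated in $H^2(\R^3)$. For the second-order cubic equation on $\R^3$, scattering at all regularities above scaling is due to Dodson \cite{Dod2} for radial data and to Su and Zhao \cite{SuZha} for general data.

Two facts drive the proof. The first is that, because of the gain of derivatives, the forcing of high frequencies by low ones is smaller than any power of the ratio of the frequencies. The second is an interaction Morawetz estimate, valid in every dimension, which bounds a nonlinear quantity on a time interval of length $T$ by $T^{2/3}$. This bound grows with $T$, but it saves a power of $T$ over the trivial one, and by the first fact such a saving is enough.

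\medskip

Sections \ref{S-Not} and \ref{S-Prel} contain notations and standard material. The Morawetz estimate is proved in Section \ref{S-Mor}. Interaction estimates originate with Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT1}. We use the tensor product formulation found in \cite{CHVZ}, and a truncated weight, in the spirit of Dodson and Murphy \cite{DodMur}. Section \ref{S-Rough} treats $5\le n\le7$. As in \cite{Dod2}, it combines an almost conservation law \cite{CKSTT1} with a long-time Strichartz estimate of the kind introduced by Dodson \cite{Dod1}. It ends with an argument going back to Lin and Strauss \cite{LinStr} and Bourgain \cite{Bou}. Sections \ref{S-Three}--\ref{S-Sol} treat $n=4$ by excluding the three scenarios of \cite{PauSha}, which are modelled on those of Killip, Tao and Visan \cite{KTV}. Section \ref{S-3D} treats $n=3$. In both of these dimensions we use the double Duhamel argument of \cite{CKSTT2,Tao}. Its time integrals diverge when $n\le4$, and the Morawetz estimate is what restores their convergence. Section \ref{S-Scat} completes the proof.

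\medskip

We do not reach the endpoint $s=s_c$ for $n=5,6,7$. We also leave open the case $\sigma=0$ of \eqref{Main3}, and we prove nothing about scattering for $n\le2$.

\section{Notations}\label{S-Not}

The notation $A\lesssim B$ means $A\le CB$. Constants may always depend on $n$ and $s$; further dependence is shown by a subscript or stated in the text. We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$, $\langle f,g\rangle=\int f\bar g$, and $L^pL^r=L^p(I,L^r)$ when the interval $I$ is understood. The nonlinearity, mass and energy are
$$F(u)=|u|^2u,\qquad M(u)=\|u\|_2^2,\qquad E(u)=\tfrac12\|\Delta u\|_2^2+\tfrac14\|u\|_4^4.$$

Fix a smooth radial function $0\le\psi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $N\in2^{\mathbb Z}$, let $P_{\le N}$ be the Fourier multiplier with symbol $\psi(\xi/N)$, and let $P_{>N}=1-P_{\le N}$ and $P_N=P_{\le N}-P_{\le N/2}$. Frequencies are always dyadic, and we use Bernstein's inequalities freely. We set
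$$G_N=F(u)-F(P_{\le N/16}u),\qquad e_N=F(P_{\le N}u)-P_{\le N}F(u).$$
The Fourier support of $F(P_{\le N/16}u)$ lies in $\{|\xi|\le3N/8\}$. Together with H\"older's inequality this gives
\begin{equation}\label{G}
\begin{gathered}
P_NF(u)=P_NG_N,\qquad P_{>N}F(u)=P_{>N}G_N,\\
\|G_N\|_{p_0}\lesssim\|u\|_{p_1}^2\|P_{>N/16}u\|_{p_2}\quad\text{if}\quad\tfrac1{p_0}=\tfrac2{p_1}+\tfrac1{p_2}.
\end{gathered}
\end{equation}
For $4\le n\le7$ we let $q=16/(8-n)$, $a=16/n$, and
$$\|u\|_{Z(I)}=\|u\|_{L^q(I,L^4)},\qquad\|u\|_{W^s(I)}=\|(1-\Delta)^{s/2}u\|_{L^a(I,L^4)}.$$
Both \eqref{Eq} and the $Z$-norm are invariant under $u\mapsto\mu^2u(\mu^4t,\mu x)$ and under the time reversal $u\mapsto\bar u(-t)$.

\section{Preliminary results}\label{S-Prel}

Stationary phase and interpolation give, for $2\le p\le\infty$,
\begin{equation}\label{Disp}
\begin{split}
\|P_Ne^{it\Delta^2}f\|_p&\lesssim\big(N^n(1+N^4|t|)^{-\frac n2}\big)^{1-\frac2p}\|f\|_{p'},\\
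\|e^{it\Delta^2}f\|_p&\lesssim|t|^{-\frac n4(1-\frac2p)}\|f\|_{p'},
\end{split}
\end{equation}
see \cite{BKS} and \cite[Section 2]{PauSha}. Let $n\ge3$ and $r=2n/(n-2)$. The first estimate and the theorem of Keel and Tao \cite{KeeTao} imply that solutions of \eqref{Eq} satisfy
\begin{equation}\label{Endpoint}
\|P_Nu\|_{L^\infty L^2}+N\|P_Nu\|_{L^2L^r}\lesssim\|P_Nu(0)\|_2+N^{-1}\|P_NF(u)\|_{L^2L^{r'}}
\end{equation}
on intervals containing $0$; see \cite[Proposition 3.1]{Pau2}.

Let now $4\le n\le7$, and put $\mathcal D_{t_0}g(t)=\int_{t_0}^te^{i(t-\tau)\Delta^2}g(\tau)\,d\tau$ for $t_0\in[-\infty,+\infty]$. From the second estimate in \eqref{Disp}, the Hardy--Littlewood--Sobolev inequality, the $TT^*$ argument and Sobolev's embedding, one has
\begin{equation}\label{Str}
\begin{gathered}
\|e^{it\Delta^2}f\|_{L^aL^4}\lesssim\|f\|_2,\qquad\|\mathcal D_{t_0}g\|_{L^\infty L^2\cap L^aL^4}\lesssim\|g\|_{L^{a'}L^{4/3}},\\
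\|e^{it\Delta^2}f\|_{Z}\lesssim\|f\|_{\dot H^{s_c}},\qquad\|\mathcal D_{t_0}g\|_{Z}\lesssim\|g\|_{L^{q/3}L^{4/3}}.
\end{gathered}
\end{equation}
Since $1/a'=1/a+2/q$, H\"older's inequality and the fractional Leibniz rule give, for $s\ge0$,
\begin{equation}\label{Tri}
\begin{split}
\|\mathcal D_{t_0}(u_1u_2u_3)\|_Z&\lesssim\|u_1\|_Z\|u_2\|_Z\|u_3\|_Z,\\
\|\mathcal D_{t_0}(u_1u_2u_3)\|_{L^\infty H^s\cap W^s}&\lesssim\sum_j\|u_j\|_{W^s}\prod_{l\ne j}\|u_l\|_Z.
\end{split}
\end{equation}
A contraction in $Z$, as in Cazenave and Weissler \cite{CazWei}, and subdivision into intervals of small $Z$-norm yield the usual local theory.

\begin{proposition}\label{Local}
Let $4\le n\le7$, $s\ge s_c$ and $u_0\in H^s$. There is a maximal solution $u\in C(I,H^s)$ of \eqref{Eq}, unique among solutions which lie in $Z$ on compact intervals. It conserves mass, and energy if $s\ge2$. Moreover, there is $\eta_0>0$ such that the following hold for every $t_0\in I$ and every interval $J\ni t_0$.

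{\rm(1)} If $\|e^{i(t-t_0)\Delta^2}u(t_0)\|_{Z(J)}\le\eta\le\eta_0$, then $J\subset I$ and $\|u\|_{Z(J)}\le2\eta$.

{\rm(2)} If $J\subset I$ and $\|u\|_{Z(J)}\le B$, then $\|u\|_{L^\infty(J,H^s)}+\|u\|_{W^s(J)}\lesssim_B\|u(t_0)\|_{H^s}$. If $v$ is another solution with $\|v\|_{Z(J)}\le B$, then $\|u-v\|_{Z(J)}\lesssim_B\|u(t_0)-v(t_0)\|_{H^s}$.

{\rm(3)} The $Z$-norm of $u$ is infinite near every finite endpoint of $I$. In particular, $I$ does not depend on $s$.
\end{proposition}

We call a solution \emph{smooth} if $u\in C^1(\R,H^k)$ for all $k$. For $3\le n\le7$, data in $\bigcap_kH^k$ give smooth solutions. When $n\ge4$ this follows from Proposition \ref{Local}, since the energy controls $\|u(t)\|_4$. When $n=3$ it follows from the embedding $H^2\subset L^\infty$, which also gives global well-posedness in $H^2$.

\section{An interaction Morawetz estimate}\label{S-Mor}

The estimate below is independent of the interaction estimates in \cite{Pau2,MWZ}, which we do not use.

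\begin{proposition}\label{Mor}
Let $n\ge1$ and let $I$ be a compact interval. Suppose that $w\in C^1(I,H^k)$ for all $k$, that $i\partial_tw+\Delta^2w+F(w)=e$, and that $\|w\|_{L^\infty H^2}\le B$. Then, for every $R\ge2$,
\begin{equation}\label{MorEst}
\int_I\iint_{|x-y|\le1}|w(t,x)|^4|w(t,y)|^2\,dx\,dy\,dt\lesssim B^4\Big(R^2+\frac{|I|}R\Big)+B^3R^2\|e\|_{L^1L^2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $U(x,y)=w(x)w(y)$ and $\rho=|w|^2$. Then $\|U\|_{H^2(\R^{2n})}\lesssim B^2$ and
$$\partial_tU=i(\mathcal HU+VU-\mathcal E),$$
where $\mathcal H=\Delta_x^2+\Delta_y^2$, $V=\rho(x)+\rho(y)$ and $\mathcal E=e(x)w(y)+w(x)e(y)$. We use the coordinates $x=\zeta+z$, $y=\zeta-z$, keeping the measure $dx\,dy$. Then $\nabla_\zeta=\nabla_x+\nabla_y$ and $\nabla_z=\nabla_x-\nabla_y$, so that
\begin{gather*}
\mathcal H=\tfrac18D_1^2+\tfrac12D_2^2,\\
D_1=\Delta_\zeta+\Delta_z=2(\Delta_x+\Delta_y),\qquad D_2=\nabla_\zeta\cdot\nabla_z=\Delta_x-\Delta_y.
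\end{gather*}
Consider the vector field
$$X(z)=\phi(z)z,\qquad\phi(z)=\Big(1+\frac{|z|^2}{R^2}\Big)^{-\frac14}\Big(1+\frac{|z|^2}{R^6}\Big)^{-\frac14}.$$
It satisfies $|X|\le R^2$ and $|\nabla^kX|\lesssim_kR^{1-k}$ for $k\ge1$. With $\omega=z/|z|$, its Jacobian matrix is
$$J=\phi\,(\mathrm{Id}-\theta\,\omega\otimes\omega),\qquad\theta=\frac12\frac{|z|^2}{R^2+|z|^2}+\frac12\frac{|z|^2}{R^6+|z|^2}\in[0,1).$$
The weight has been chosen so that
\begin{equation}\label{Weight}
\theta\le\tfrac35\quad\text{if }|z|\le R^3/2,\qquad\phi\lesssim R^{-1}\quad\text{if }|z|\ge R^3/2.
\end{equation}
The operator $A=X\cdot\nabla_z+\frac12\dv X$ is skew-symmetric. Hence $m(t)=\langle iAU,U\rangle$ is real, $|m|\lesssim R^2B^4$, and
\begin{equation}\label{mprime}
m'=2\re\langle\mathcal HU,AU\rangle+2\re\langle VU,AU\rangle+O(R^2B^3\|e\|_2).
\end{equation}

We start with the potential term. We have $\nabla_zV=\nabla\rho(x)-\nabla\rho(y)$. Integrating by parts, and using that $\dv X$ is even, we find
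\begin{equation}\label{Pot}
2\re\langle VU,AU\rangle=-\iint(X\cdot\nabla_zV)\rho(x)\rho(y)=\frac12\iint(\dv X)\rho(x)^2\rho(y).
\end{equation}
Here $\dv X=\phi(n-\theta)$ is nonnegative, and $\dv X\gtrsim1$ when $|x-y|\le1$.

We turn to the linear term. Since $\re\langle D_jU,AD_jU\rangle=0$,
$$2\re\langle\mathcal HU,AU\rangle=\tfrac14\re\langle D_1U,[D_1,A]U\rangle+\re\langle D_2U,[D_2,A]U\rangle.$$
Let $S$ be the matrix with entries $S_{jk}=\partial_{\zeta_j}\partial_{z_k}U$, so that $D_2U=\tr S$. Summing over repeated indices, we have
$$[D_1,A]U=2J_{jk}\partial_{z_j}\partial_{z_k}U,\qquad[D_2,A]U=J_{jk}S_{jk},$$
up to terms bounded by $CR^{-1}(|U|+|\nabla U|)$. Let $\partial_\alpha$ run over the $2n$ derivatives in $(\zeta,z)$. We integrate by parts twice in the term containing $D_1$. Every derivative which falls on $J$ gives a factor $R^{-1}$, so
\begin{gather*}
2\re\langle\mathcal HU,AU\rangle=\iint\mathcal Q+O(R^{-1}B^4),\\
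\mathcal Q=\tfrac12J_{jk}\,\overline{\partial_\alpha\partial_{z_j}U}\,\partial_\alpha\partial_{z_k}U+\re\big(\overline{\tr S}\,J_{jk}S_{jk}\big).
\end{gather*}
In the first term of $\mathcal Q$ we use $J\ge\phi(1-\theta)\mathrm{Id}$ and keep only the derivatives $\partial_\alpha$ in $\zeta$. With $|S|$ the Hilbert--Schmidt norm, this gives
$$\mathcal Q\ge\phi\Big(\frac{1-\theta}2|S|^2+|\tr S|^2-\theta|\tr S||S|\Big)\ge\phi\Big(\frac{1-\theta}2-\frac{\theta^2}4\Big)|S|^2.$$
The last factor in parentheses is positive for $\theta\le3/5$. By \eqref{Weight}, it follows that $\mathcal Q\ge-CR^{-1}|S|^2$ everywhere, and therefore $2\re\langle\mathcal HU,AU\rangle\ge-CR^{-1}B^4$. Inserting this bound and \eqref{Pot} in \eqref{mprime}, and integrating over $I$, we obtain \eqref{MorEst}.
\end{proof}

Some restriction on $\theta$ is necessary when $n\ge2$. In terms of the frequencies $\xi,\eta$ dual to $x,y$, the symbol of $\mathcal Q$ is $2(|\xi|^2\xi-|\eta|^2\eta)\cdot J(\xi-\eta)$. For $\theta=1$ it is negative at $\xi=2\nu$, $\eta=3\omega+\nu$, where $\nu$ is a unit vector orthogonal to $\omega$.

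We also need a version of Proposition \ref{Mor} truncated to low frequencies.

\begin{corollary}\label{MorLoc}
Let $u\in C(I,L^2)\cap L^\infty(I\times\R^n)$ solve \eqref{Eq} on a compact interval with $|I|\ge64$, and let $\|u\|_{L^\infty L^2}\le A$. Then, for all $N\ge1$,
$$\int_I\|P_{\le N}u(t)\|_\infty^6\,dt\lesssim_AN^{2n+8}|I|^{\frac56}\big(1+\|e_N\|_{L^2(I,L^2)}\big).$$
\end{corollary}

\begin{proof}
Apply Proposition \ref{Mor} to $w=P_{\le N}u$, with $e=e_N$, $B\lesssim AN^2$ and $R=|I|^{1/6}$, and use $\|e\|_{L^1L^2}\le|I|^{1/2}\|e\|_{L^2L^2}$. Since $\|\nabla w\|_\infty\lesssim N\|w\|_\infty$, we have $|w|\ge\frac12\|w\|_\infty$ on some ball of radius $c/N$. The inner double integral in \eqref{MorEst} is thus $\gtrsim N^{-2n}\|w\|_\infty^6$.
\end{proof}

\section{Rough solutions in dimensions five to seven}\label{S-Rough}

Throughout this section $5\le n\le7$, $s_c<s\le2$ and $r=2n/(n-2)$. We prove the following a priori bound.

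\begin{proposition}\label{Rough}
Every smooth solution of \eqref{Eq} with $\|u_0\|_{H^s}\le A$ satisfies $\|u\|_{Z(\R)}\lesssim_A1$.
\end{proposition}

The main step is the next lemma. In it the exponent $k$ is arbitrary, and no bound on the mass is assumed.

\begin{lemma}\label{Long}
For every integer $k\ge1$ there is $\varepsilon_0>0$ with the following property. If $0<\varepsilon\le\varepsilon_0$ and $u$ is a smooth solution such that
\begin{equation}\label{LongHyp}
\|u_0\|_{\dot H^s}\le\varepsilon,\qquad E(P_{\le1}u_0)\le\varepsilon^2,
\end{equation}
then $\|P_{>1}u\|_{Z(I)}+\|e_1\|_{L^2(I,L^2)}\le1$ for $I=[0,\varepsilon^{-k}]$.
\end{lemma}

\begin{proof}
Write $w=P_{\le1}u$, $v=P_{>1}u$ and $e=e_1$. Space-time norms are taken on $[0,T]$, where $T\le\varepsilon^{-k}$. Set
$$d_K=K^s\big(\|P_Ku\|_{L^\infty L^2}+K\|P_Ku\|_{L^2L^r}\big),\qquad D(N)=\sup_{K\ge N}d_K.$$
As $u$ is smooth, $D(N)$ is finite and continuous in $T$. We assume that
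\begin{equation}\label{Boot}
\sup_{[0,T]}E(w)\le4\varepsilon^2,\qquad D(1)\le\varepsilon^{\frac12},
\end{equation}
which is true for $T=0$, and we improve both bounds. By \eqref{Boot}, Bernstein's inequalities and $s>s_c$,
\begin{equation}\label{Small}
\|w\|_{L^\infty L^p}\lesssim\varepsilon^{\frac12}\quad(4\le p\le\infty),\qquad\|v\|_{L^\infty L^{n/2}}\lesssim\sum_{K\ge2}K^{s_c-s}d_K\lesssim\varepsilon^{\frac12}.
\end{equation}

We first control the high frequencies. Let $H_L=F(P_{\le L}u)-F(P_{\le L/2}u)$. Pointwise,
$$|H_L|\lesssim\sum_{L'\in\{L/2,L\}}\big(|P_{\le L'}w|^2+|P_{\le L'}v|^2\big)|P_Lu|.$$
By \eqref{Small}, $\|P_{\le L'}w\|_n^2\lesssim\varepsilon$ and $\|P_{\le L'}v\|_{2n/3}^2\lesssim L\|v\|_{n/2}^2\lesssim L\varepsilon$. Hence $H_L=H_L'+H_L''$, where
$$\|H_L'\|_{r'}\lesssim\varepsilon\|P_Lu\|_r,\qquad\|H_L''\|_{b}\lesssim\varepsilon L\|P_Lu\|_r,\qquad\tfrac1b=\tfrac1{r'}+\tfrac1n<1.$$
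Applying Bernstein's inequality to the second piece, we get
\begin{equation}\label{HL}
\|P_KH_L\|_{L^2L^{r'}}+\|P_{\le K}H_L\|_{L^2L^{r'}}\lesssim\varepsilon(1+KL)L^{-s-1}d_L.
\end{equation}
Since $G_K=\sum_{L\ge K/8}H_L$, the estimates \eqref{G}, \eqref{Endpoint} and \eqref{HL} give
$$d_K\lesssim\varepsilon+\varepsilon K^{s-1}\sum_{L\ge K/8}(1+KL)L^{-s-1}d_L\lesssim\varepsilon+\varepsilon(1+K^{-2})D(K/8).$$
Thus there is $C_0=C_0(n,s)$ such that, for every dyadic $N$,
\begin{equation}\label{Rec}
D(N)\le C_0\varepsilon+C_0\varepsilon(1+N^{-2})D(N/8).
\end{equation}
For $K\le1/2$ we have $P_Ku=P_Kw$, so the bound on $E(w)$ gives $d_K\lesssim_K1+T^{1/2}$. Hence $D(N)\lesssim_N\varepsilon^{-k/2}$ for every $N$. Iterating \eqref{Rec} $k+2$ times from $N=1/64$, we obtain
\begin{equation}\label{Dbound}
D(1/64)\le C_0\varepsilon+C_k\big(\varepsilon^2+\varepsilon^{k+2}\varepsilon^{-k/2}\big)\le2C_0\varepsilon
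\end{equation}
if $\varepsilon_0$ is small. This improves the second bound in \eqref{Boot}. It also implies
\begin{equation}\label{High}
\|P_{>N}u\|_{L^2L^r}+\|P_{>N}w\|_{L^2L^r}\lesssim\varepsilon\qquad\text{for }N\ge1/64.
\end{equation}
Now $e=P_{>1}F(w)-\sum_{L\ge2}P_{\le1}H_L$. We estimate the first term by \eqref{G}, applied to $w$ with $p_1=n$ and $p_2=r$, and the sum by \eqref{HL}. Since $e$ has Fourier support in $\{|\xi|\le6\}$, we find
\begin{equation}\label{ebound}
\|e\|_{L^2L^2}\lesssim\|e\|_{L^2L^{r'}}\lesssim\varepsilon^2.
\end{equation}

Next we control the energy of $w$. Let $\Psi=\Delta^2w+F(w)$. Then $\partial_tw=i(\Psi-e)$, so
$$\Big|\frac d{dt}E(w)\Big|=|\re\langle\Psi,\partial_tw\rangle|\le|\langle\Psi,e\rangle|.$$
By \eqref{G} with $p_1=\infty$, \eqref{Small} and \eqref{High}, we have $\|P_{>1/4}\Psi\|_{L^2L^r}\lesssim\varepsilon$. By \eqref{ebound}, this part of $\Psi$ contributes $O(\varepsilon^3)$ to $\int_0^T|\langle\Psi,e\rangle|\,dt$.

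The other part, $\Psi_0=P_{\le1/4}\Psi$, has Fourier support in $\{|\xi|\le1/2\}$, and so $\langle\Psi_0,e\rangle=\langle\Psi_0,F(w)-F(u)\rangle$. With $w_0=P_{\le1/16}w$, we expand
$$F(u)-F(w)=2|w_0|^2v+w_0^2\bar v+O\Big(|v|\big(|v|+|P_{>1/16}w|\big)\big(|w|+|w_0|\big)+|v|^3\Big).$$
The first two terms have Fourier support in $\{|\xi|\ge3/4\}$ and are orthogonal to $\Psi_0$. Each remaining term has two factors controlled by \eqref{High}. Moreover $\|\Psi_0\|_{L^\infty L^p}\lesssim\varepsilon^{1/2}$ for $p\ge4$. As $2/r+2/n=1$, we get
$$\int_0^T|\langle\Psi_0,e\rangle|\,dt\lesssim\varepsilon^2\big(\|\Psi_0\|_{L^\infty L^n}\|w\|_{L^\infty L^n}+\|\Psi_0\|_{L^\infty L^\infty}\|v\|_{L^\infty L^{n/2}}\big)\lesssim\varepsilon^3.$$
Therefore $E(w)\le\varepsilon^2+C\varepsilon^3\le2\varepsilon^2$ on $[0,T]$.

By continuity, \eqref{Boot}, \eqref{Dbound} and \eqref{ebound} hold for $T=\varepsilon^{-k}$. Finally, interpolation between the two norms in $d_K$, followed by Bernstein's inequality, gives $\|P_Ku\|_Z\lesssim K^{\frac n4-\frac4q-s}d_K=K^{s_c-s}d_K$. Hence $\|v\|_Z\lesssim\varepsilon$, and the lemma follows.
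\end{proof}

\begin{lemma}\label{Sub}
Let $u$ be a smooth solution with $\|u_0\|_{H^s}\le A$. Let $N$ be sufficiently large in terms of $A$, and put $\ell=N^{33}$ and $T=\ell^{36}$. Then
\begin{equation}\label{Unit}
\|u\|_{Z(I)}\lesssim_AN^2\qquad\text{for all intervals }I\subset[0,T]\text{ with }|I|\le1,
\end{equation}
and there is an interval $J\subset[0,T]$ of length $\ell$ such that $\|u\|_{Z(J)}^q\lesssim_AN^{-1}$.
\end{lemma}

\begin{proof}
The solution $\tilde u(t,x)=N^{-2}u(N^{-4}t,N^{-1}x)$ satisfies $\|\tilde u(0)\|_{\dot H^s}\le AN^{s_c-s}$ and $\|\tilde u(0)\|_{\dot H^{s_c}}\le A$. Since
$$\|\Delta P_{\le1}f\|_2\lesssim\|f\|_{\dot H^s},\qquad\|f\|_4^4\lesssim\|f\|_{\dot H^{n/4}}^4\le\|\Delta f\|_2^2\|f\|_{\dot H^{s_c}}^2,$$
it satisfies \eqref{LongHyp} with $\varepsilon=C_AN^{s_c-s}$. Fix $k$, depending only on $s-s_c$, so that $\varepsilon^{-k}\ge N^4T$ for large $N$. Applying Lemma \ref{Long} and scaling back, we get on $[0,T]$
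$$\|P_{>N}u\|_Z\le1,\qquad\|e_N\|_{L^2L^2}\le N^{4-\frac n2}\le N^2.$$
Let $w=P_{\le N}u$. Conservation of mass gives $\|w\|_4\lesssim_AN^{n/4}\le N^2$, and \eqref{Unit} follows. Since $4\le q\le16$ and $\|w\|_4^4\le\|w\|_2^2\|w\|_\infty^2$, we also have $\|w\|_4^q\lesssim_AN^{24}\|w\|_\infty^2$. Corollary \ref{MorLoc} gives $\int_0^T\|w\|_\infty^6\,dt\lesssim_AN^{24}T^{5/6}$. By H\"older's inequality,
$$\|u\|_{Z([0,T])}^q\lesssim_A1+N^{24}T^{\frac23}\big(N^{24}T^{\frac56}\big)^{\frac13}\lesssim N^{32}\ell^{34}.$$
We divide $[0,T]$ into $\ell^{35}$ intervals of length $\ell$, and take for $J$ the one with the smallest $Z$-norm.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Rough}]
By time reversal it is enough to consider $t\ge0$. All constants in this proof may depend on $A$. By \eqref{Str}, we can divide $[0,\infty)$ into $O(1)$ intervals $[\tau_j,\tau_{j+1})$, with $\tau_0=0$, on each of which $\|e^{it\Delta^2}u_0\|_Z\le\eta_0/2$. We show by induction that $\|u\|_{Z([0,\tau_j))}\lesssim1$.

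Assume this for some $j$ with $\tau_j<\infty$. Then $\|u(\tau_j)\|_{H^s}\lesssim1$ by Proposition \ref{Local}. Apply Lemma \ref{Sub} from the time $\tau_j$, and call $J=[t_1-\ell,t_1]\subset[\tau_j,\tau_j+T]$ the interval it provides. For $t\ge t_1$,
\begin{gather*}
e^{i(t-t_1)\Delta^2}u(t_1)=e^{it\Delta^2}u_0+\Lambda(t)+i\int_Je^{i(t-\tau)\Delta^2}F(u(\tau))\,d\tau,\\
\Lambda(t)=i\int_0^{t_1-\ell}e^{i(t-\tau)\Delta^2}F(u(\tau))\,d\tau.
\end{gather*}
By \eqref{Tri}, the integral over $J$ is $O(N^{-3/q})$ in $Z([t_1,\infty))$. By Duhamel's formula and conservation of mass, $\Lambda$ is a free solution with $\|\Lambda\|_2\le2A$, so $\|\Lambda\|_{L^aL^4}\lesssim1$. We have $\|F(u)\|_1\le\|u\|_2\|u\|_4^2$. By \eqref{Unit} and the induction hypothesis, the integral of $\|F(u)\|_1$ over any subinterval of $[0,t_1]$ of length at most one is $O(N^4)$. As $n\ge5$, \eqref{Disp} gives, for $t\ge t_1$,
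$$\|\Lambda(t)\|_\infty\lesssim N^4\sum_{m\ge0}(\ell+m)^{-\frac n4}\lesssim N^4\ell^{-\frac14}\le N^{-4}.$$
Hence $\|\Lambda(t)\|_4\lesssim N^{-2}$ and, because $a<q$, $\|\Lambda\|_{Z([t_1,\infty))}\lesssim N^{-2(1-a/q)}$.

We fix $N$, depending only on $A$, so that these two contributions add up to at most $\eta_0/2$. If $t_1<\tau_{j+1}$, Proposition \ref{Local} then gives $\|u\|_{Z([t_1,\tau_{j+1}))}\le2\eta_0$. In any case $\|u\|_{Z([\tau_j,t_1])}\lesssim1$ by \eqref{Unit}. This completes the induction.
\end{proof}

\section{Reduction to three scenarios in dimension four}\label{S-Three}

In Sections \ref{S-Three}--\ref{S-Sol} we take $n=4$, so that $Z(I)=L^4(I\times\R^4)$. We quote the following result from Pausader and Shao \cite[Theorem 3.1]{PauSha}. The main theorems of that paper require $n\ge5$, but this reduction is proved there in all dimensions.

\begin{theorem}[Pausader--Shao]\label{PS}
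Suppose that there are solutions of \eqref{Eq} with bounded mass and arbitrarily large $Z$-norm. Then there are a nonzero maximal solution $u\in C(I,L^2)$, a compact set $\mathcal K\subset L^2$, and functions $\lambda:I\to(0,\infty)$ and $y:I\to\R^4$, such that
\begin{equation}\label{AP}
u(t,x)=\lambda(t)^2f_t\big(\lambda(t)(x-y(t))\big),\qquad f_t\in\mathcal K,
\end{equation}
for all $t\in I$, and such that one of the following holds:

(self-similar) $I=(0,\infty)$ and $\lambda(t)=t^{-1/4}$;

(soliton) $I=\R$ and $\lambda\equiv1$;

(cascade) $I=\R$, $\lambda\le1$ and $\liminf_{t\to\pm\infty}\lambda(t)=0$.
\end{theorem}

Propositions \ref{NoSS} and \ref{NoSol} below exclude the three scenarios. With Proposition \ref{Local}, this gives the following.

\begin{corollary}\label{Four}
Let $n=4$. Every solution with $\|u_0\|_2\le A$ is global and satisfies $\|u\|_{Z(\R)}\lesssim_A1$.
\end{corollary}

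Both propositions rest on a gain of regularity, which we measure in $L^\infty$.

\begin{lemma}\label{Reg}
Let $u$ be a solution on $[t_0,\infty)$ satisfying \eqref{AP} with $\lambda\le1$. Then, weakly in $L^2$,
\begin{equation}\label{NoWaste}
u(t)=-i\lim_{T\to\infty}\int_t^Te^{i(t-\tau)\Delta^2}F(u(\tau))\,d\tau.
\end{equation}
Moreover, for all $t\ge t_0$, $N\ge1$ and $k\ge1$, we have $\|u(t)\|_\infty\lesssim_{\mathcal K}1$ and
\begin{equation}\label{RegEst}
\|P_{>N}u(t)\|_\infty+\|G_N(t)\|_1+\|G_N(t)\|_2+\|e_N(t)\|_2\lesssim_{\mathcal K,k}N^{-k}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{NoWaste} it suffices to show that $\langle u(t_j),e^{it_j\Delta^2}\varphi\rangle\to0$ when $t_j\to\infty$ and $\hat\varphi\in C_c^\infty(\R^4\setminus\{0\})$. We may assume that $\lambda(t_j)\to\lambda_*$ and $f_{t_j}\to f$. At the cost of an arbitrarily small error, we may replace $f_{t_j}$ by a fixed function whose Fourier transform is in $C_c^\infty$. If $\lambda_*=0$, the two Fourier supports are eventually disjoint. If $\lambda_*>0$, the first function is bounded in $L^1$ and the second tends to $0$ in $L^\infty$. This proves \eqref{NoWaste}.

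Fix $k$, and let $\eta>0$ be small. By scaling and $\lambda\le1$,
$$\|e^{i\tau\Delta^2}u(t)\|_{Z([0,2\delta])}\le\sup_{f\in\mathcal K}\|e^{i\tau\Delta^2}f\|_{Z([0,2\delta])}.$$
By compactness and Proposition \ref{Local}, there is thus $\delta=\delta(\eta,\mathcal K)\in(0,1]$ such that $\|u\|_{Z([t,t+2\delta])}\le\eta$ for all $t\ge t_0$. From now on implicit constants may depend on $\mathcal K$, $k$ and $\eta$. In particular, $\int_t^{t+1}\|F(u)\|_1\le\int_t^{t+1}\|u\|_2\|u\|_4^2\lesssim1$. If $N\ge1$ and $T\ge t+1$, then \eqref{NoWaste} and \eqref{Disp} give
$$\|P_{>N}e^{i(t-T)\Delta^2}u(T)\|_\infty\lesssim\int_T^\infty(\tau-t)^{-2}\|F(u(\tau))\|_1\,d\tau\lesssim(T-t)^{-1}.$$
Interpolating with conservation of mass, we obtain
\begin{equation}\label{Far}
\|P_{>N}e^{i(t-T)\Delta^2}u(T)\|_4\lesssim(T-t)^{-\frac12}.
\end{equation}

Let $b(N)=\sup_{t_1\ge t_0}\|P_{>N}u\|_{Z([t_1,t_1+\delta])}$, which is bounded in $N$. By \eqref{G}, on every interval of length $\delta$,
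\begin{equation}\label{Gdelta}
\|G_N\|_{L^{4/3}L^{4/3}}\le C\eta^2b(N/16),
\end{equation}
with an absolute constant $C$. For $N\ge1$, $t\in[t_1,t_1+\delta]$ and $T=t_1+2+N^{2k}$, we write
$$P_{>N}u(t)=P_{>N}e^{i(t-T)\Delta^2}u(T)-i\Big(\int_t^{t_1+2\delta}+\int_{t_1+2\delta}^T\Big)P_{>N}e^{i(t-\tau)\Delta^2}G_N(\tau)\,d\tau.$$
We estimate the first term by \eqref{Far}, and the first integral by \eqref{Str} and \eqref{Gdelta}. In the second integral the operator has norm $\lesssim N^{-2}|t-\tau|^{-1}$ from $L^{4/3}$ to $L^4$, by \eqref{Disp}, and we sum \eqref{Gdelta} over intervals of length $\delta$. The result is
$$b(N)\le C'N^{-k}+\big(C\eta^2+C'N^{-2}\log(2N)\big)b(N/16),$$
where $C$ is absolute and $C'=C'(\mathcal K,k,\eta)$. Choose $\eta$ so that $C\eta^2\le16^{-k}/4$. For large $N$ we then have $N^kb(N)\le C'+\frac12(N/16)^kb(N/16)$, and so $b(N)\lesssim N^{-k}$.

By \eqref{G} and $\|u\|_{8/3}^2\le\|u\|_2\|u\|_4$, it follows that $\int_t^{t+1}\|G_N\|_1\lesssim N^{-k}$. Using \eqref{NoWaste} and \eqref{Disp} again, we get for $N\ge1$
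$$\|P_Nu(t)\|_\infty\lesssim N^4\int_t^\infty(1+\tau-t)^{-2}\|G_N(\tau)\|_1\,d\tau\lesssim N^{4-k}.$$
As $k$ is arbitrary and the mass controls $\|P_{\le1}u\|_\infty$, this proves the bounds on $\|u\|_\infty$ and $\|P_{>N}u\|_\infty$. The bounds on $G_N$ follow from \eqref{G} with $p_2=\infty$. The bound on $e_N$ follows in the same way, since $e_N=F(P_{\le N}u)-F(u)+P_{>N}G_N$.
\end{proof}

\section{The self-similar case}\label{S-SS}

This scenario is ruled out by Lemma \ref{Reg} and conservation of energy.

\begin{proposition}\label{NoSS}
If a solution $u$ on $(0,\infty)$ satisfies \eqref{AP} with $\lambda(t)=t^{-1/4}$, then $u=0$.
\end{proposition}

\begin{proof}
For each $\mu>0$, the solution $u_\mu=\mu^2u(\mu^4t,\mu x)$ satisfies \eqref{AP} with the same $\mathcal K$ and the same $\lambda$. Lemma \ref{Reg} on $[1,\infty)$ and \eqref{G} give $\|F(u_\mu(1))\|_{\dot H^2}\lesssim_{\mathcal K}1$. Scaling back, we get $\|F(u(t))\|_{\dot H^2}\lesssim_{\mathcal K}t^{-3/2}$. By \eqref{NoWaste}, $u(t)\in H^2$ and $\|u(t)\|_{\dot H^2}\lesssim_{\mathcal K}t^{-1/2}$. By Proposition \ref{Local}, the energy is finite and conserved. Since
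\begin{equation}\label{GN}
E(f)\lesssim\big(1+\|f\|_2^2\big)\|f\|_{\dot H^2}^2
\end{equation}
in dimension four, letting $t\to\infty$ gives $E(u)=0$.
\end{proof}

\section{The soliton and the cascade}\label{S-Sol}

We exclude the two global scenarios together.

\begin{proposition}\label{NoSol}
If a solution $u$ on $\R$ satisfies \eqref{AP} with $\lambda\le1$, then $u=0$.
\end{proposition}

\begin{proof}
Constants may depend on $u$. Lemma \ref{Reg} applies for every $t_0$, with uniform constants, and in both time directions. Let $h(t)=\|u(t)\|_\infty$, which is a bounded function. Given an interval with $|I|\ge64$, apply Corollary \ref{MorLoc} with $N$ comparable to $|I|^{1/192}$. By \eqref{RegEst} with $k=96$, both $\|e_N\|_{L^2(I,L^2)}$ and $\|P_{>N}u\|_{L^6(I,L^\infty)}$ are $O(1)$. Hence
\begin{equation}\label{Decay4}
\int_Ih^6\,dt\lesssim|I|^{\frac{11}{12}},\qquad\text{and so}\qquad\int_Ih^{\frac12}\,dt\lesssim|I|^{1-\frac1{144}}.
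\end{equation}
These bounds also hold for $|I|\le64$, since $h$ is bounded.

Let $N\ge1$. We have $\|G_N\|_1\lesssim h$ by \eqref{G}, and $\|G_N\|_1\lesssim N^{-12}$ by \eqref{RegEst}. Thus $\|G_N\|_1\lesssim N^{-6}h^{1/2}$. We pair \eqref{NoWaste} with its backward analogue, taking the two weak limits one after the other. By \eqref{Disp} and \eqref{Decay4},
\begin{align*}
\|P_Nu(t)\|_2^2&\lesssim\int_{-\infty}^t\int_t^\infty\frac{N^4\|G_N(\tau)\|_1\|G_N(\tau')\|_1}{(1+\tau'-\tau)^2}\,d\tau'\,d\tau\\
&\lesssim N^{-8}\sum_{j\ge0}2^{-2j}\Big(\int_{|\tau-t|\le2^j}h^{\frac12}\,d\tau\Big)^2\lesssim N^{-8}\sum_{j\ge0}2^{-\frac j{72}}.
\end{align*}
Therefore $u\in L^\infty(\R,H^3)$, and its energy is conserved.

Suppose that $u\ne0$. By \eqref{Decay4} there are times $t_j$ with $h(t_j)\to0$. We may assume that $f_{t_j}\to f$ in $L^2$, and $f\ne0$ by conservation of mass. Then $\|f_{t_j}\|_\infty=\lambda(t_j)^{-2}h(t_j)$ is bounded below, which forces $\lambda(t_j)\to0$. Consequently $\|P_{>N}u(t_j)\|_2\to0$ for every fixed dyadic $N$. With the bound in $H^3$, this gives $\|u(t_j)\|_{\dot H^2}\to0$. By \eqref{GN} we get $E(u)=0$, a contradiction.
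\end{proof}

\section{The three-dimensional case}\label{S-3D}

Here we prove part (ii) of Theorem \ref{Main}. Let $n=3$, and let $u\in C(\R,H^2)$ be a solution. Constants may depend on $\|u\|_{L^\infty H^2}$, which is finite by the conservation laws. Again $h(t)=\|u(t)\|_\infty$ is bounded. We first show that
\begin{equation}\label{Decay3}
\int_Ih^{18}\,dt\lesssim|I|^{\frac23}\qquad\text{for every bounded interval }I.
\end{equation}
This is clear if $|I|\le8$. Otherwise we may assume that $u$ is smooth, by continuity of the flow in $H^2$. Since $H^2\subset C^{0,1/2}$, we have $|u(t)|\ge h(t)/2$ on a ball of radius $ch(t)^2$. The inner double integral in \eqref{MorEst} is therefore $\gtrsim h^{18}$, and \eqref{Decay3} follows from Proposition \ref{Mor} with $e=0$ and $R=|I|^{1/3}$.

For functions of time and $1\le p<\infty$, define the Morrey norms
$$\|g\|_{\mathcal M^p}=\sup_I\Big(|I|^{-\frac23}\int_I|g|^p\,dt\Big)^{\frac1p},$$
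and let $\mathcal M^\infty=L^\infty$. These norms satisfy H\"older's inequality. They are translation invariant, so convolution with an $L^1$ function is bounded for each of them. By \eqref{Decay3}, $h^{1/2}\in\mathcal M^{36}$.

By \eqref{Disp}, the norm of $P_Ne^{it\Delta^2}$ from $L^{8/7}$ to $L^8$ is $\lesssim k_N(t)=N^{9/4}(1+N^4|t|)^{-9/8}$, and $\|k_N\|_{L^1(\R)}\lesssim N^{-7/4}$. Young's inequality and the $TT^*$ argument give
\begin{equation}\label{L2L8}
\|P_Ne^{it\Delta^2}f\|_{L^2(\R,L^8)}\lesssim N^{-\frac78}\|f\|_2.
\end{equation}

\begin{lemma}\label{Split}
For every dyadic $N$ there are nonnegative functions $\alpha_N\in L^2(\R)$ and $\beta_N\in\mathcal M^1$ such that $\|P_{>N/16}u(t)\|_8\le\alpha_N(t)+\beta_N(t)$. For $N\ge1$,
$$\|\alpha_N\|_{L^2(\R)}\lesssim N^{-\frac{23}8},\qquad\|\beta_N\|_{\mathcal M^1}\lesssim N^{-63}.$$
\end{lemma}

\begin{proof}
Let $g_N(t)=\|P_{>N}u(t)\|_8$ and $l_N(t)=\|P_{>N}e^{it\Delta^2}u_0\|_8$. Then $g_N\lesssim1$. By \eqref{L2L8} and $u_0\in H^2$, $\|l_N\|_{L^2(\R)}\lesssim N^{-23/8}$. Since $\|u\|_{8/3}^2\lesssim h^{1/2}$, Duhamel's formula and \eqref{G} give
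$$g_N\le l_N+\mathcal T_Ng_{N/16},\qquad\mathcal T_Ng=C\sum_{K>N}k_K*(h^{\frac12}g).$$
The operator $\mathcal T_N$ preserves positivity. It has norm $\lesssim N^{-7/4}$ on $L^2(\R)$, and also from $\mathcal M^{36/j}$ to $\mathcal M^{36/(j+1)}$ for $j=0,\dots,35$. We iterate the inequality $36$ times, starting from $g_{N/16}$. Let $\alpha_N$ be the sum of the terms which contain some $l_K$. The remaining term is a product of $36$ operators applied to a bounded function, and we call it $\beta_N$.
\end{proof}

\begin{proof}[Proof of part {\rm(ii)} of Theorem \ref{Main}]
By time reversal we only treat $t\to+\infty$. Let $f(t)=e^{-it\Delta^2}u(t)$. If $\hat\varphi\in C_c^\infty(\R^3\setminus\{0\})$, then $|\partial_t\langle f,\varphi\rangle|\lesssim_\varphi(1+|t|)^{-3/2}$ by \eqref{Disp}. As $f$ is bounded in $H^2$, it converges weakly in $H^2$ to some $u^+$.

By \eqref{Decay3}, for fixed $m$ the average of $h(t)+\int_{t-m}^{t+m}h$ over $t\in[T,2T]$ tends to $0$ as $T\to\infty$. Hence there are times $t_m\to\infty$ such that
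\begin{equation}\label{Gaps}
h(t_m)+\int_{t_m-m}^{t_m+m}h\,d\tau\to0.
\end{equation}
We claim that $f(t_m)\to u^+$ strongly in $\dot H^2$.

Fix $N$, and let $\Sigma=\{t:\|P_{>N/16}u(t)\|_8\le2\alpha_N(t)\}$. Outside $\Sigma$ we have $\|P_{>N/16}u\|_8\le2\beta_N$. By \eqref{G},
\begin{equation}\label{OnOff}
\|G_N\|_{8/7}\lesssim\alpha_N\ \text{ on }\Sigma,\qquad\|G_N\|_1\lesssim\min(\beta_N,h)\ \text{ outside }\Sigma.
\end{equation}
For $t\ge0$ we write $P_Nf(t)=X_N(t)+Y_N(t)$, where
\begin{align*}
X_N(t)&=P_Nu_0+i\int_{[0,t]\cap\Sigma}e^{-i\tau\Delta^2}P_NG_N(\tau)\,d\tau,\\
Y_N(t)&=i\int_{[0,t]\setminus\Sigma}e^{-i\tau\Delta^2}P_NG_N(\tau)\,d\tau.
\end{align*}
By the dual form of \eqref{L2L8}, $X_N(t)$ converges strongly in $L^2$ to a limit $X_N^\infty$, and
\begin{equation}\label{Xbound}
\sup_{t\ge0}\|X_N(t)\|_2\lesssim\|P_Nu_0\|_2+N^{-3}\qquad\text{for }N\ge1.
\end{equation}
It follows that $Y_N(t)$ converges weakly to $Y_N^\infty=P_Nu^+-X_N^\infty$. We estimate $\langle Y_N(t),Y_N(t')-Y_N(t)\rangle$ by \eqref{Disp} and \eqref{OnOff}, as in Section \ref{S-Sol}, and let $t'\to\infty$. This gives
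\begin{equation}\label{DD}
|\langle Y_N(t),Y_N^\infty-Y_N(t)\rangle|\lesssim(N^3+N^{-3})\sum_{j\ge0}2^{-\frac{3j}2}\Big(\int_{|\tau-t|\le2^j}\min(\beta_N,h)\,d\tau\Big)^2.
\end{equation}
The $j$-th term of the sum is $\lesssim2^{-3j/2}2^{4j/3}\|\beta_N\|_{\mathcal M^1}^2$, uniformly in $t$. This is summable because the exponent $2/3$ in \eqref{Decay3} is less than $3/4$.

We draw two conclusions from \eqref{DD}. First, by \eqref{Gaps} and dominated convergence, its right-hand side tends to $0$ along $t_m$. Hence $\|Y_N(t_m)\|_2\to\|Y_N^\infty\|_2$, and so $P_Nf(t_m)\to P_Nu^+$ strongly in $L^2$ for every $N$. Second, for $N\ge1$ the right-hand side is $O(N^{-6})$ by Lemma \ref{Split}, so $\|Y_N(t)\|_2\le\|Y_N^\infty\|_2+CN^{-3}$. With \eqref{Xbound}, we get
$$\sup_{t\ge0}\|P_Nf(t)\|_2\lesssim\|P_Nu_0\|_2+\|P_Nu^+\|_2+N^{-3}\qquad\text{for }N\ge1.$$
For $N<1$ we have $\|P_Nf(t)\|_2\lesssim1$. Dominated convergence in the series $\sum_NN^4\|P_N(f(t_m)-u^+)\|_2^2$ now proves the claim.

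By \eqref{Gaps}, $\|u(t_m)\|_4^4\le h(t_m)^2M(u)\to0$. The claim and conservation of energy thus give
\begin{equation}\label{EnId}
2E(u_0)=\|\Delta u^+\|_2^2.
\end{equation}
Consequently $\|\Delta f(t)\|_2\le\|\Delta u^+\|_2$ for all $t$. Together with weak convergence, this implies $f(t)\to u^+$ in $\dot H^2$ as $t\to\infty$. Interpolation with the bound in $L^2$ gives \eqref{Main3}.

Finally, suppose that $\Omega:u_0\mapsto u^+$ is differentiable at $0$ from $H^2$ into $L^2$, with real-linear differential $L$. The map $\Omega$ commutes with the scaling $\varphi\mapsto\varphi_\mu=\mu^2\varphi(\mu\,\cdot)$, and hence so does $L$. For $\mu\le1$ we have $\|\varphi_\mu\|_2=\mu^{1/2}\|\varphi\|_2$ and $\|\varphi_\mu\|_{H^2}\le\mu^{1/2}\|\varphi\|_{H^2}$. Therefore, for every $\varphi\in H^2$,
$$\|\Omega\varphi-L\varphi\|_2=\mu^{-\frac12}\|\Omega\varphi_\mu-L\varphi_\mu\|_2\to0\qquad\text{as }\mu\to0.$$
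So $\Omega$ is linear, and \eqref{EnId} gives $E(2\varphi)=4E(\varphi)$. This is false for $\varphi\ne0$.
\end{proof}

\section{Analyticity and scattering}\label{S-Scat}

\begin{proof}[Proof of part {\rm(i)} of Theorem \ref{Main}]
For $n=4$, global existence and the bound in $Z(\R)$ are given by Corollary \ref{Four}. For $5\le n\le7$, approximate $u_0$ in $H^s$ by data in $\bigcap_kH^k$. By Proposition \ref{Rough}, applied with $\min(s,2)$ in place of $s$, the corresponding solutions are bounded in $Z(\R)$. By Proposition \ref{Local} they form a Cauchy sequence in $Z(\R)$. The limit satisfies Duhamel's formula with data $u_0$, so it agrees with the maximal solution $u$. Hence $u$ has finite $Z$-norm and is global. In all cases, Proposition \ref{Local} now gives \eqref{MainBound} and shows that $u$ belongs to $\mathcal X=Z(\R)\cap W^s(\R)$.

For $t_0\in[-\infty,+\infty]$ and $\varphi\in H^s$, consider the equation
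\begin{equation}\label{Int}
u=e^{it\Delta^2}\varphi+i\mathcal D_{t_0}F(u),\qquad u\in\mathcal X.
\end{equation}
We have just solved it for finite $t_0$. If $t_0=\pm\infty$, we solve it by contraction, using \eqref{Tri}, on a half-line where $e^{it\Delta^2}\varphi$ is small in $Z\cap W^s$. We then extend the solution to $\R$ by the previous paragraph. Uniqueness follows from \eqref{Tri}. By \eqref{Tri} again, for every $t_1\in[-\infty,+\infty]$ the integral in
$$\Omega_{t_0,t_1}\varphi=\varphi+i\int_{t_0}^{t_1}e^{-i\tau\Delta^2}F(u(\tau))\,d\tau=\lim_{t\to t_1}e^{-it\Delta^2}u(t)$$
converges in $H^s$. This proves scattering. By uniqueness, $\Omega_{t_1,t_0}$ is the inverse of $\Omega_{t_0,t_1}$.

For analyticity we use the implicit function theorem, as in \cite{Pau2}. The map
$$(\varphi,u)\mapsto u-e^{it\Delta^2}\varphi-i\mathcal D_{t_0}F(u)$$
is a continuous real polynomial from $H^s\times\mathcal X$ into $\mathcal X$. Its differential in $u$ is $v\mapsto v-i\mathcal D_{t_0}(2|u|^2v+u^2\bar v)$, which is invertible on $\mathcal X$. Indeed, divide $\R$ into finitely many intervals on which $u$ is small in $Z\cap W^s$. By \eqref{Tri}, the linear equation can be solved uniquely on each of them in turn, moving away from $t_0$, by a Neumann series. Hence the solution of \eqref{Int} depends analytically on $\varphi$, and every $\Omega_{t_0,t_1}$ is an analytic diffeomorphism of $H^s$. The maps in Theorem \ref{Main} are $e^{it\Delta^2}\Omega_{0,t}$, $\Omega_{0,\pm\infty}$ and $\Omega_{-\infty,+\infty}$, so the proof is complete.
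\end{proof}

\end{document}
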